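\documentclass[12pt, reqno]{amsart}
\usepackage{fullpage, amssymb, mathtools}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\kk}{\mathbb{K}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\ca}{\mathcal{A}}
\newcommand{\cg}{\mathcal{G}}
\newcommand{\ci}{\mathcal{I}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\pt}{\mathrm{PT}}
\newcommand{\lc}{\mathrm{LC}}
\newcommand{\monbar}{\overline{\mathcal{M}}_{0,n}}
\DeclareMathOperator{\reg}{reg}

\title{Equations for Log Canonical Models of Hyperplane Arrangements}
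\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Parke--Taylor functions are the canonical forms of the regions of the braid arrangement, and they parametrize the log canonical model of $\mathcal{M}_{0,n}$. We study the polynomial relations between the logarithmic forms of an arbitrary hyperplane arrangement over an arbitrary field. We prove that they are generated by the linear Orlik--Solomon relations together with the binomials in the toric ideal of the matroid. No saturation is needed. Thus the log canonical model is a linear section of a toric variety at the level of homogeneous ideals. Conversely, the base ring of every realizable matroid is a retract of a log canonical ring. It follows that the ideals of all these models are generated by quadrics if and only if the quadratic form of White's conjecture holds for realizable matroids. We obtain explicit quadratic generators for all line arrangements, all graphic arrangements and several other classes. For the Parke--Taylor variety, the generators correspond to exchanges of edges between two spanning trees.
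\end{abstract}

\maketitle

\section{Introduction}

Let $\ca$ be an arrangement of hyperplanes, given by linear forms $\ell_1,\ldots,\ell_n$ that span a space of dimension $c$. Every basis $B$ among these forms determines a rational function
\begin{equation}\label{eq:fB}
f_B=\frac{1}{\prod_{i\in B}\ell_i}.
\end{equation}
Up to a constant and a fixed volume form, $f_B$ is the canonical form of a simplex in the sense of positive geometry \cite{ABL}. For the braid arrangement the bases are spanning trees, and the paths among them give the Parke--Taylor functions that appear in MHV gluon amplitudes. The linear relations between the $f_B$ are classical. They are the Orlik--Solomon relations, which for the braid arrangement yield the Kleiss--Kuijf relations. This article is about the relations of higher degree.

These relations are the equations of a variety that is intrinsic to the complement of $\ca$. The functions $f_B$ parametrize Kapranov's \emph{visible contour} \cite{Kapranov}, which Hacking, Keel and Tevelev identified with the log canonical model of the complement \cite{HKT}. We denote it by $\lc_\ca$. For the braid arrangement it is $\monbar$ in its log canonical embedding.

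The case of $\monbar$ has received much attention. Keel and Tevelev \cite{KT} proved in characteristic zero that its ideal is generated by quadrics of rank at most four and that its coordinate ring is Koszul. Equations in a product of projective spaces were conjectured in \cite{MR} and proved in \cite{GGL}. Hollering and Pavlov \cite{HP} identified the embedding with the \emph{Parke--Taylor variety} $\pt_n$. They described its ideal by binomials and lifted Pl\"ucker relations, up to saturation by the product of the variables. The proof in \cite{KT} rests on the tower of curve fibrations $\monbar\to\overline{\mathcal{M}}_{0,n-1}$, and a general arrangement has no such tower.

For general $\ca$ less is known. As a scheme, $\lc_\ca$ is the intersection of a torus orbit closure in the Grassmannian with a smaller Grassmannian \cite{Kapranov, HKT}. Eur, Fink and Larson \cite{EFL} proved that it is projectively normal and arithmetically Cohen--Macaulay. Hollering, Pavlov and Pratt \cite{HPP} showed that for real arrangements it is parametrized by canonical forms of regions, and they proved that it is cut out scheme-theoretically by quadrics. A scheme-theoretic description determines an ideal only in large degrees. It does not say which relations generate all the others.

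Our main result, Theorem \ref{thm:main}, answers this question in terms of the matroid $M$ of $\ca$. There are two evident families of relations between the $f_B$. One consists of the linear relations coming from circuits. The other consists of the binomials which say that a product of functions $f_B$ depends only on the multiset union of the bases; these form the \emph{toric ideal} $I_M$. We prove that the two families generate the whole ideal, for every arrangement over every field. All the moduli of the arrangement are therefore carried by linear equations, and the nonlinear equations are purely combinatorial.

The second family cannot be avoided. In Theorem \ref{thm:retract} we construct, for every realizable matroid, an arrangement whose log canonical ring retracts onto the base ring of that matroid. The question whether the quadratic generation theorem of Keel and Tevelev extends to all arrangements is thus equivalent to the realizable case of White's conjecture from 1980 that $I_M$ is generated by quadrics \cite{White}. We do not settle that conjecture, and so we do not prove quadratic generation for every arrangement. We do obtain it, with explicit generators, whenever the conjecture is known for $M$. This covers all line arrangements, all graphic arrangements, and the Coxeter arrangements of types $A$, $B$ and $D$. For $\pt_n$ it gives a generating set of quadrics in the coordinates of \cite{HP}, valid in every characteristic.

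The proof uses a Koszul complex on the permutohedral variety. Its terms are twisted exterior powers of a tautological bundle of Berget, Eur, Spink and Tseng \cite{BEST}, who described the wonderful compactification as the zero locus of a section of such a bundle. Vanishing theorems for these bundles are due to Berget and Fink \cite{BF}, Eur \cite{Eur} and Liu \cite{Liu}, and Liu also related their cohomology to White's conjecture. We need generators for the global sections as well as vanishing, after twisting and in every characteristic. We prove this directly, by adapting the argument of Conca and Herzog \cite{CH} on products of ideals of linear forms; see also the approximation method of Derksen and Sidman \cite{DS}.

The article is organized as follows. Section \ref{sec:prelim} introduces the ideals that we study. In Section \ref{sec:ideal} we state the main theorem and its consequences, and in Section \ref{sec:proof} we prove it. Section \ref{sec:white} establishes the equivalence with White's conjecture. In Section \ref{sec:pt} we return to the Parke--Taylor variety.

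\section{Preliminaries}\label{sec:prelim}

Let $\kk$ be a field, $L$ a vector space over $\kk$ of dimension $c\geq 1$, and $E=\{1,\ldots,n\}$. An \emph{arrangement} $\ca$ is a family of nonzero linear forms $(\ell_i)_{i\in E}$ that span $L^*$. Its matroid $M$ has as bases the sets $B\subseteq E$ for which $(\ell_i)_{i\in B}$ is a basis of $L^*$. For $D\subseteq E$ we write $t^D=\prod_{i\in D}t_i$. We work in the polynomial ring $\kk[z_B]$, which has one variable of degree one for each basis.

\begin{definition}
The \emph{log canonical ring} $R_\ca$ is the graded $\kk$-algebra generated by the functions $f_B$ in \eqref{eq:fB}, each placed in degree one. The \emph{log canonical model} is $\lc_\ca=\operatorname{Proj}R_\ca$. Its ideal $\ci(\lc_\ca)$ is the kernel of the map $\kk[z_B]\to R_\ca$ given by $z_B\mapsto f_B$.
\end{definition}

The terminology is justified by \cite{HKT} and \cite[Theorem A]{EFL}. They show that $R_\ca$ is the full ring $\bigoplus_{m\geq0}H^0(W,m(K_W+\partial W))$, where $W$ is the wonderful compactification of the complement of $\ca$ in $\pp(L)$. We will not use this fact.

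\begin{definition}
The \emph{base ring} of $M$ is $A_M=\kk[t^B : B\text{ a basis}]$, with each $t^B$ in degree one. The \emph{toric ideal} $I_M$ is the kernel of the map $\kk[z_B]\to A_M$ given by $z_B\mapsto t^B$.
\end{definition}

The ideal $I_M$ is spanned by the binomials $z_{B_1}\cdots z_{B_m}-z_{B_1'}\cdots z_{B_m'}$ in which the two lists of bases have the same multiset union. The simplest ones are the \emph{exchange quadrics}
\begin{equation}\label{eq:exchange}
z_{B}z_{B'}-z_{B-i+j}\,z_{B'-j+i},
\end{equation}
where $i\in B\setminus B'$ and $j\in B'\setminus B$ are such that all four sets are bases. The substitution $t_i\mapsto 1/\ell_i$ maps $A_M$ onto $R_\ca$, so $I_M\subseteq\ci(\lc_\ca)$.

\begin{definition}
Let $D\subseteq E$ be a spanning set with $c+1$ elements. Up to scaling there is a unique relation $\sum_{i\in D}\kappa_i\ell_i=0$, and $\kappa_i\neq0$ exactly when $D-i$ is a basis. The \emph{circuit form} of $D$ is
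\[
\lambda_D=\sum_{i\in D,\ \kappa_i\neq 0}\kappa_i\,z_{D-i}.
\]
\end{definition}

Dividing the relation by $\prod_{i\in D}\ell_i$ shows that $\lambda_D\in\ci(\lc_\ca)$. The circuit forms are the Orlik--Solomon relations between logarithmic forms of top degree.

\subsection{Regularity and the permutohedral variety}
Let $S$ be a standard graded polynomial ring with irrelevant ideal $\mm$. A finitely generated graded module $N$ satisfies $\reg N\leq d$ if $H^i_\mm(N)_j=0$ whenever $i+j>d$. We will use the following standard fact.

\begin{proposition}[{\cite[Proposition 20.20]{Eisenbud}}]\label{prop:filter}
Let $h\in S$ be a linear form such that $(0:_Nh)$ has finite length. Then $\reg N\leq d$ if and only if $\reg (N/hN)\leq d$ and $(0:_Nh)$ vanishes in degrees greater than $d$.
\end{proposition}

The \emph{permutohedral variety} $X_E$ is the smooth projective toric variety covered by the charts
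\[
X_w=\operatorname{Spec}\kk\left[t_{w_2}/t_{w_1},\ t_{w_3}/t_{w_2},\ \ldots,\ t_{w_n}/t_{w_{n-1}}\right],
\]
one for each ordering $w$ of $E$. It has a birational morphism $\pi:X_E\to\pp^{n-1}$. The preimage of $\{t_e\neq0\}$ is the union of the charts with $w_1=e$.

\section{The ideal of a log canonical model}\label{sec:ideal}

\begin{theorem}\label{thm:main}
For every arrangement $\ca$ over every field,
\[
\ci(\lc_\ca)=I_M+\langle\, \lambda_D : D\subseteq E \text{ spanning},\ |D|=c+1\,\rangle .
\]
Equivalently, the log canonical ring $R_\ca$ is the quotient of the base ring $A_M$ by the circuit forms.
\end{theorem}

The proof is given in Section \ref{sec:proof}. We first look at the smallest interesting case and draw some conclusions.

\begin{example}
Take the four points on $\pp^1$ given by $x$, $y$, $x+y$ and $x+ay$, where $a\neq0,1$. The toric ideal is generated by $z_{12}z_{34}-z_{13}z_{24}$ and $z_{13}z_{24}-z_{14}z_{23}$, and it does not depend on $a$. The circuit forms span the same space as
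\[
z_{23}+z_{13}-z_{12},\qquad z_{24}+az_{14}-z_{12},\qquad (1-a)z_{34}+az_{14}-z_{13}.
\]
They cut out a plane with coordinates $z_{12},z_{13},z_{14}$. On this plane both binomials become multiples of
\[
z_{12}z_{13}-z_{12}z_{14}+(1-a)z_{13}z_{14}.
\]
This conic is the log canonical model. The cross-ratio $a$ enters only through the linear equations.
\end{example}

Theorem \ref{thm:main} turns every result on generators of matroid toric ideals into a result on log canonical models.

\begin{corollary}\label{cor:quadrics}
The ideal $\ci(\lc_\ca)$ is generated by the circuit forms and the exchange quadrics \eqref{eq:exchange} in each of the following cases.
\begin{enumerate}
\item $\ca$ is an arrangement of lines in $\pp^2$ or, more generally, $M$ is paving.
\item $M$ is graphic or signed-graphic. This includes all subarrangements of the Coxeter arrangements of types $A$, $B$ and $D$.
\item $M$ is regular, or $c\leq5$, or $n-c\leq 5$.
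\end{enumerate}
\end{corollary}

\begin{proof}
In each case $I_M$ is generated by exchange quadrics. For (1) this is proved in \cite{Kashiwabara, YY}, and for (2) in \cite{Blasiak, McGuinness}. For (3) it is Theorem A of the recent preprint \cite{Ercan}.
\end{proof}

\begin{corollary}
For every arrangement, $\ci(\lc_\ca)$ is generated by linear forms and binomials. Modulo its linear forms, its quadratic part is spanned by quadrics of rank at most four. Any bound $k\geq1$ on the degrees of generators of $I_M$ is also a bound for $\ci(\lc_\ca)$, for all realizations $\ca$ of $M$ at once.
\end{corollary}

\begin{remark}
Laso\'n and Micha{\l}ek \cite{LM} proved that the exchange quadrics generate $I_M$ up to saturation by the irrelevant ideal. Together with Theorem \ref{thm:main}, this recovers the statement in \cite{HPP} that $\lc_\ca$ is cut out scheme-theoretically by quadrics.
\end{remark}

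\begin{remark}
It matters that the products in \eqref{eq:fB} run over the bases of $M$. The algebra generated by the $1/\ell_i$ themselves is the Orlik--Terao algebra. Its toric ideal is zero, and a circuit of size $k$ gives a relation of degree $k-1$, which in general cannot be omitted \cite{PS}. Theorem \ref{thm:main} says that these relations of higher degree impose nothing on the $f_B$ beyond the linear ones.
\end{remark}

\section{A Koszul complex on the permutohedral variety}\label{sec:proof}

Theorem \ref{thm:main} is unaffected by extending the field, so in this section $\kk$ is algebraically closed. We begin by introducing a class of modules that is closed under the operations needed for an induction.

A \emph{configuration} is a family $v=(v_i)_{i\in E_v}$ of vectors in a $\kk$-vector space, indexed by a subset $E_v\subseteq E$. Zero vectors are allowed. Let $\rho$ be the rank of $v$, and let $K(v)\subseteq\kk^{E_v}$ be its space of linear relations. A set $D\subseteq E_v$ is \emph{spanning} if it has rank $\rho$. If $D$ is spanning and $|D|=\rho+p$, then $K_D=K(v)\cap\kk^D$ has dimension $p$. We fix a generator $\kappa^D$ of the line $\bigwedge^pK_D$.

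\begin{definition}
Let $S$ be a standard graded polynomial ring, and let $t_1,\ldots,t_n\in S$ be arbitrary linear forms. For $p\geq0$ put
\[
N_p(v)=\langle\, \kappa^D\,t^D : D\subseteq E_v\text{ spanning},\ |D|=\rho+p\,\rangle\ \subseteq\ \textstyle\bigwedge^pK(v)\otimes S .
\]
A \emph{product module} is a module of the form
\[
N=N_{p_1}(v^1)\cdots N_{p_s}(v^s)\ \subseteq\ U\otimes S,\qquad U=\textstyle\bigotimes_k\bigwedge^{p_k}K(v^k),
\]
generated by the tensor products of generators of the factors. All these generators have degree $d=\sum_k(\rho_k+p_k)$, which we call the \emph{degree} of $N$.
\end{definition}

For instance, $N_0(v)$ is the ideal generated by the products $t^B$ over the bases of $v$. If all vectors of $v$ are equal and nonzero, it is the ideal $\langle t_i : i\in E_v\rangle$.

For $e\in E_v$, we write $v\setminus e$ for the configuration obtained by deleting $v_e$. If $v_e\neq0$, we write $v/e$ for the image of $v\setminus e$ modulo $v_e$. Forgetting the $e$-th coordinate then identifies $K(v)$ with $K(v/e)$.

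\begin{lemma}\label{lem:contract}
Let $e\in E_v$.
\begin{enumerate}
\item If $v_e=0$, then $N_p(v)=N_p(v\setminus e)\ \oplus\ t_e\,\varepsilon_e\wedge N_{p-1}(v\setminus e)$, where $\varepsilon_e$ is the $e$-th unit vector and $N_{-1}=0$.
\item If $v_e\neq0$, then $t_eN_p(v/e)\subseteq N_p(v)\subseteq N_p(v/e)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (1) we have $K(v)=K(v\setminus e)\oplus\kk\varepsilon_e$, and the two summands are generated by the sets $D$ with $e\notin D$ and with $e\in D$.

In case (2), the generators of $N_p(v)$ with $e\in D$ are $t_e$ times the generators of $N_p(v/e)$. It remains to treat a generator with $e\notin D$. The space $K_{D+e}$ has dimension $p+1$. Since $v_e\neq0$, its dual is spanned by the coordinate functionals indexed by $i\in D$. Such a functional is nonzero exactly when $D+e-i$ is spanning, and then its kernel is $K_{D+e-i}$. Since $\bigwedge^pK_{D+e}$ is isomorphic to the dual of $K_{D+e}$, it is spanned by the corresponding vectors $\kappa^{D+e-i}$. Writing $\kappa^D=\sum_ia_i\kappa^{D+e-i}$, we obtain
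\[
\kappa^Dt^D=\sum_ia_it_i\cdot\kappa^{D+e-i}t^{D-i}\in N_p(v/e).\qedhere
\]
\end{proof}

The proof of the next lemma follows that of \cite[Theorem 3.1]{CH}.

\begin{lemma}\label{lem:reg}
A product module $N$ of degree $d$ satisfies $\reg N\leq d$.
\end{lemma}

\begin{proof}
We use induction on $\dim S+\sum_k|E_{v^k}|$. If $d=0$, then $N$ is free and generated in degree zero. If $d\geq1$ and $S=\kk$, then $N=0$. So let $d\geq1$ and $\dim S\geq1$.

Suppose that some $v^k_e$ is zero. By Lemma \ref{lem:contract}(1), $N$ is the direct sum of a product module of degree $d$ and of $t_e$ times a product module of degree $d-1$, and induction applies to both. Suppose next that the forms $t_e$ with $e\in\bigcup_kE_{v^k}$ do not span $S_1$. Then $N$ is extended from a polynomial subring in fewer variables, and induction applies again. We may therefore assume that all the vectors are nonzero and that these forms span $S_1$.

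Put $Q=(U\otimes S)/N$. It is enough to show that $\reg Q\leq d-1$. Let $h$ be a general linear form, so that $h$ is a nonzerodivisor on $Q/H^0_\mm(Q)$. The image of $N$ in $U\otimes S/hS$ is a product module of degree $d$ over $S/hS$. By induction, $\reg(Q/hQ)\leq d-1$. By Proposition \ref{prop:filter}, it remains to prove that $H^0_\mm(Q)_j=0$ for $j\geq d$.

Let $u\in U\otimes S_j$ represent an element of $H^0_\mm(Q)$, with $j\geq d$. Its image in $Q/hQ$ is $\mm$-torsion and has degree greater than $d-1$, so it is zero. Hence $u=u_0+hu'$ with $u_0\in N$, and by the choice of $h$ the class of $u'$ in $Q$ is again $\mm$-torsion.

Fix $k$ and $e\in E_{v^k}$, and let $N'$ be the product module obtained by replacing $v^k$ with $v^k/e$. It has degree $d-1$, and $t_eN'\subseteq N\subseteq N'$ by Lemma \ref{lem:contract}(2). The class of $u'$ modulo $N'$ lies in
\[
H^0_\mm\big((U\otimes S)/N'\big)_{j-1}\subseteq H^1_\mm(N')_{j-1},
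\]
which vanishes because $\reg N'\leq d-1$ by induction. Thus $u'\in N'$, and so $t_eu'\in N$. As the forms $t_e$ span $S_1$, we conclude that $hu'\in N$. Hence $u\in N$.
\end{proof}

From now on $S=\kk[t_1,\ldots,t_n]$, and $\kk(t)_d$ denotes the space of homogeneous rational functions of degree $d$. For a product module $N$ of degree $d$, let $\cg(N)$ be the $\co_{X_E}$-submodule of the constant sheaf $U\otimes\kk(t)_d$ generated by $N_d$.

\begin{proposition}\label{prop:vanishing}
Let $N$ be a product module of degree $d$. Then $H^0(X_E,\cg(N))=N_d$, and $H^q(X_E,\cg(N))=0$ for all $q>0$.
\end{proposition}

\begin{proof}
We use induction on $n$. For $n=1$ the variety is a point and there is nothing to prove. For $n\geq2$ we claim that
\begin{equation}\label{eq:push}
\pi_*\cg(N)=\widetilde N(d)\qquad\text{and}\qquad R^q\pi_*\cg(N)=0\quad\text{for }q>0.
\end{equation}
By Lemma \ref{lem:reg}, all local cohomology modules $H^i_\mm(N)$ with $i\geq1$ vanish in degree $d$, and $H^0_\mm(N)=0$ as $N$ is torsion-free. So $\widetilde N(d)$ has global sections $N_d$ and no higher cohomology, and the proposition follows from \eqref{eq:push}.

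We check \eqref{eq:push} over the affine open set $V=\{t_e\neq0\}$. Setting $t_e=1$ identifies its coordinate ring with $S'=\kk[t_i:i\neq e]$. Let $\mm'$ be the ideal generated by the variables of $S'$. By Lemma \ref{lem:contract}, setting $t_e=1$ turns $N$ into a direct sum of product modules over $S'$ on the ground set $E-e$. Consider one summand $N'$, of degree $d'$, and let $\cg'$ be the sheaf that it generates on $\pi^{-1}(V)$.

For an ordering $w'$ of $E-e$, the coordinate ring of the chart $X_{(e,w')}$ is
\[
\co(X_{w'})[t_{w'_1}]=\bigoplus_{j\geq0}\co(X_{w'})\cdot S'_j .
\]
Thus $\pi^{-1}(V)$ is the total space of a line bundle over $X_{E-e}$, and the pushforward of $\cg'$ to $X_{E-e}$ is $\bigoplus_{j\geq0}\cg(N'\mm'^{\,j})$. Each $N'\mm'^{\,j}$ is a product module of degree $d'+j$. By induction, $\cg'$ has no higher cohomology on $\pi^{-1}(V)$, and its global sections are $\bigoplus_{j\geq0}N'_{d'+j}=N'$. This proves \eqref{eq:push}.
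\end{proof}

We can now prove the main theorem.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $v=(\ell_i)_{i\in E}$, and write $K=K(v)$ and $N_p=N_p(v)$. Fix $m\geq1$ and put
\[
\cg_p=\cg(N_pN_0^{m-1})\ \subseteq\ \textstyle\bigwedge^pK\otimes\kk(t)_{mc+p},\qquad 0\leq p\leq n-c .
\]
By Proposition \ref{prop:vanishing}, $H^0(\cg_0)$ is the degree $m$ part $(A_M)_m$ of the base ring. Let $\partial$ be contraction with the functional $K\to\kk(t)_{-1}$ given by $\kappa\mapsto\sum_i\kappa_i/t_i$. We will show that it defines an exact complex
\begin{equation}\label{eq:koszul}
0\longrightarrow\cg_{n-c}\overset{\partial}{\longrightarrow}\cdots\overset{\partial}{\longrightarrow}\cg_1\overset{\partial}{\longrightarrow}\cg_0,
\end{equation}
and that every element in the kernel of $(A_M)_m\to(R_\ca)_m$ is a section of $\partial\cg_1$.

Both statements are local. After relabeling we may work on the chart with coordinates $y_k=t_{k+1}/t_k$, for $1\leq k\leq n-1$. Let $B$ be the lexicographically first basis. For every basis $B'$, the $k$-th smallest element of $B'$ is at least the $k$-th smallest element of $B$. Hence $t^{B'}/t^B$ is regular on the chart. For $j\notin B$, let $\kappa^j\in K$ be the relation that has $\kappa^j_j=1$ and is otherwise supported on the elements of $B$ smaller than $j$. These vectors form a basis of $K$.

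We claim that on this chart $\cg_p$ is free, with basis
\begin{equation}\label{eq:basis}
(t^B)^m\cdot\textstyle\bigwedge_{j\in J}t_j\kappa^j,\qquad J\subseteq E\setminus B,\quad |J|=p .
\end{equation}
These elements are among the generators of $\cg_p$, as one sees by taking $D=B\cup J$. Conversely, expand an arbitrary $\kappa^D$ in the basis $\bigwedge_{j\in J}\kappa^j$. The coefficient indexed by $J$ is the Pl\"ucker coordinate of $K_D$ at $J$. If it is nonzero, then $J\subseteq D$ and $D\setminus J$ is a basis, so that $t^D$ is a regular multiple of $t^Jt^B$. This proves the claim.

In the bases \eqref{eq:basis}, the complex \eqref{eq:koszul} is the Koszul complex of the polynomials
\[
g_j=\sum_i\kappa^j_i\,\frac{t_j}{t_i}=1+\sum_{i<j}\kappa_i^j\,y_iy_{i+1}\cdots y_{j-1}=1+y_{j-1}h_j,\qquad j\notin B,
\]
where $h_j\in\kk[y_1,\ldots,y_{j-2}]$. Note that $j\geq2$, because $\ell_1\neq0$. The earlier polynomials $g_i$ do not involve $y_{j-1}$, and $g_j$ is a polynomial in $y_{j-1}$ with constant term $1$. So $g_j$ is a nonzerodivisor modulo the earlier ones, and \eqref{eq:koszul} is exact.

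Imposing $g_j=0$ inverts $h_j$ and sets $y_{j-1}=-1/h_j$. Therefore $\kk[y]/\langle g_j\rangle$ is a localization of the polynomial ring in the remaining variables, in which the $y_{j-1}$ with $j\notin B$ are units. It follows that the scheme defined by the $g_j$ is reduced and that its intersection with the torus is dense. On the torus, the equations $g_j=0$ say that $(1/t_i)_{i\in E}$ is orthogonal to $K$. This means that $t_i=1/\ell_i(x)$ for some $x\in L$. An element in the kernel of $(A_M)_m\to(R_\ca)_m$ vanishes at all such points, so it is a section of $\partial\cg_1$.

By Proposition \ref{prop:vanishing}, the sheaves $\cg_p$ have no higher cohomology. Splitting \eqref{eq:koszul} into short exact sequences, we find that $H^0(\cg_1)\to H^0(\partial\cg_1)$ is surjective. By the same proposition, $H^0(\cg_1)$ is spanned by the products $\kappa^Dt^D\cdot a$, where $|D|=c+1$ and $a\in(A_M)_{m-1}$. Finally,
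\[
\partial(\kappa^Dt^D\cdot a)=\Big(\sum_{i\in D}\kappa^D_i\,t^{D-i}\Big)\,a,
\]
and the factor in parentheses is the image of $\lambda_D$ in $A_M$. Hence the kernel of $A_M\to R_\ca$ is generated by the circuit forms.
\end{proof}

\section{Log canonical rings and White's conjecture}\label{sec:white}

White \cite{White} made three conjectures about basis exchange. The weakest one says that $I_M$ is generated by quadrics for every matroid $M$. Herzog and Hibi \cite{HH} asked more generally whether $A_M$ is Koszul. Larson \cite{Larson} recently disproved the stronger conjecture that the exchange quadrics suffice. In this section we show that these questions are contained in the corresponding questions about log canonical models.

\begin{definition}
Let $\ca=(\ell_i)_{i\in E}$ be an arrangement in $L$, and let $y_1,\ldots,y_n$ be the coordinates on $\kk^E$. The \emph{doubled arrangement} $\ca^+$ in $L\oplus\kk^E$ consists of the $2n$ forms $y_i$ and $y_i+\ell_i$.
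\end{definition}

The matroid of $\ca^+$ is obtained from $M$ by replacing each element with two elements in series.

\begin{theorem}\label{thm:retract}
The base ring $A_M$ is a graded algebra retract of $R_{\ca^+}$. The toric ideal $I_M$ is the image of $\ci(\lc_{\ca^+})$ under a homomorphism that sends variables to variables.
\end{theorem}

\begin{proof}
A basis of $\ca^+$ contains at least one form from each pair $\{y_i,y_i+\ell_i\}$, since no other form involves $y_i$. It contains both forms for a set $B$ of exactly $c$ indices. Conversely, such a collection is a basis if and only if $B$ is a basis of $M$. We say that it \emph{lies over} $B$.

If $n=c$, both rings are polynomial rings in one variable, so assume that $n>c$. Multiply each generator of $R_{\ca^+}$ by the product of all $2n$ forms. This does not change the relations, and it identifies $R_{\ca^+}$ with the algebra generated by the polynomials
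\[
\prod_{i\notin B}u_i,\qquad B\text{ a basis of }M,\quad u_i\in\{y_i,\ y_i+\ell_i\}.
\]
The monomials $y^{E\setminus B}$ are among these generators. They generate a subalgebra isomorphic to $A_M$, because they satisfy the same binomial relations as the $t^B$. Restriction to $0\oplus\kk^E$ sets every $\ell_i$ to zero. It maps $R_{\ca^+}$ onto this subalgebra and is the identity on it.

On the level of polynomial rings, the restriction lifts to the map $r$ that sends the variable of each basis lying over $B$ to $z_B$. The inclusion lifts to a map $s$ with $r\circ s=\mathrm{id}$. We have $r(\ci(\lc_{\ca^+}))\subseteq I_M$ and $s(I_M)\subseteq\ci(\lc_{\ca^+})$. Therefore $r(\ci(\lc_{\ca^+}))=I_M$.
\end{proof}

\begin{corollary}\label{cor:equivalence}
Fix a field $\kk$ and an integer $k\geq2$. The following are equivalent.
\begin{enumerate}
\item The ideal $\ci(\lc_\ca)$ is generated in degree at most $k$ for every arrangement $\ca$ over $\kk$.
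\item The toric ideal $I_M$ is generated in degree at most $k$ for every matroid $M$ realizable over $\kk$.
\end{enumerate}
Moreover, if $R_\ca$ is Koszul for every arrangement over $\kk$, then $A_M$ is Koszul for every matroid realizable over $\kk$.
\end{corollary}

\begin{proof}
Theorem \ref{thm:main} shows that (2) implies (1). For the converse, loops of $M$ do not affect $I_M$, so we may apply Theorem \ref{thm:retract} to a realization of $M$. The last statement holds because retracts of Koszul algebras are Koszul \cite{OHH}.
\end{proof}

\begin{example}
Let $\ca$ realize Larson's binary matroid of rank $9$ on $18$ elements \cite{Larson} over a field of characteristic two. Its toric ideal is not generated by exchange quadrics. The map $r$ above sends each circuit form of $\ca^+$ to zero, since $I_M$ contains no linear forms. It sends each exchange quadric to an exchange quadric or to zero. Thus $\ca^+$ is an arrangement of $36$ hyperplanes in $\pp^{26}$ whose ideal is not generated by circuit forms and exchange quadrics. The conclusion of Corollary \ref{cor:quadrics} therefore does not extend verbatim to all arrangements, and the scheme-theoretic equations can fail to generate the ideal.
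\end{example}

\section{The ideal of the Parke--Taylor variety}\label{sec:pt}

In this section $n\geq4$ is the number of particles. As in \cite{HP}, let $\Sigma_n$ be the set of permutations with $\sigma_1=1$ and $\sigma_2=2$. The variety $\pt_n\subseteq\pp^{(n-2)!-1}$ has coordinates $z_\sigma$ for $\sigma\in\Sigma_n$. It is parametrized by the functions $1/(p_{\sigma_1\sigma_2}p_{\sigma_2\sigma_3}\cdots p_{\sigma_n\sigma_1})$ of the antisymmetric Pl\"ucker coordinates on $\mathrm{Gr}(2,n)$. We place the first point at infinity and the others at $x_2,\ldots,x_n$. Up to a common factor, the parametrization becomes
\[
f_\sigma=\prod_{i=2}^{n-1}\frac{1}{x_{\sigma_{i+1}}-x_{\sigma_i}}.
\]

Let $\ca$ be the braid arrangement, with forms $x_j-x_i$ for $2\leq i<j\leq n$. Its bases are the trees $T$ with vertex set $\{2,\ldots,n\}$. We root each tree at the vertex $2$ and write $p(v)$ for the parent of a vertex $v\neq2$.

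\begin{definition}
For a tree $T$, let $\Sigma(T)\subseteq\Sigma_n$ be the set of permutations in which every vertex $v\neq 2$ appears after $p(v)$. Let $\epsilon(T)=(-1)^{\#\{v\,:\,p(v)>v\}}$, and define the linear form
\[
Z_T=\epsilon(T)\sum_{\sigma\in\Sigma(T)}z_\sigma .
\]
\end{definition}

\begin{theorem}\label{thm:pt}
Over every field, the ideal of $\pt_n$ is generated by the quadrics
\[
Z_TZ_{T'}-Z_{T-e+e'}\,Z_{T'-e'+e},
\]
where $T$ and $T'$ are trees on $\{2,\ldots,n\}$, and $e\in T\setminus T'$ and $e'\in T'\setminus T$ are edges whose exchange yields two trees.
\end{theorem}

\begin{proof}
We first recall the identity
\begin{equation}\label{eq:tree}
\sum_{\sigma\in\Sigma(T)}f_\sigma=\prod_{v\neq2}\frac{1}{x_v-x_{p(v)}}=\epsilon(T)f_T ,
\end{equation}
which is a special case of Greene's formula \cite{Greene}. To verify it, remove a leaf $v\neq2$. Inserting $v$ between consecutive entries $a$ and $b$ of a permutation multiplies its function by $(x_v-x_a)^{-1}-(x_v-x_b)^{-1}$. Inserting it after the last entry $a$ multiplies the function by $(x_v-x_a)^{-1}$. The sum over all positions after $p(v)$ telescopes to $(x_v-x_{p(v)})^{-1}$, and \eqref{eq:tree} follows by induction.

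Next, the functions $f_\sigma$ are linearly independent over any field. Indeed, $f_\sigma$ has a pole along $x_v=x_2$ only if $\sigma_3=v$, and its residue there is the corresponding function with one point fewer.

Let $\theta:\kk[z_T]\to\kk[z_\sigma]$ be the map $z_T\mapsto Z_T$. It is surjective, because $Z_T=\pm z_\sigma$ when $T$ is the path $\sigma_2,\ldots,\sigma_n$. By \eqref{eq:tree} it commutes with the maps of both rings to $R_\ca$. Hence $\ci(\pt_n)=\theta(\ci(\lc_\ca))$. The image of a circuit form is a linear relation between the $f_\sigma$, so it is zero. Theorem \ref{thm:main} now gives $\ci(\pt_n)=\theta(I_M)$. By Blasiak's theorem \cite{Blasiak}, the toric ideal of a graphic matroid is generated by the exchange quadrics.
\end{proof}

\begin{example}
Let $n=5$, and take $T=\{23,34,35\}$ and $T'=\{24,45,35\}$. Then $Z_T=z_{12345}+z_{12354}$ and $Z_{T'}=-z_{12453}$. Exchanging the edges $34$ and $45$ gives the paths $2,3,5,4$ and $2,4,3,5$, whose linear forms are $-z_{12354}$ and $-z_{12435}$. Up to sign, the resulting quadric is
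\[
z_{12354}z_{12435}+z_{12345}z_{12453}+z_{12354}z_{12453}.
\]
This is the first of the five generators of $\ci(\pt_5)$ listed in \cite{HP}.
\end{example}

Theorem \ref{thm:main} describes the generators of the ideal, but not its syzygies. The Koszul theorem of Keel and Tevelev suggests the following statement, which we leave open. By Corollary \ref{cor:equivalence}, it would answer the question of Herzog and Hibi for all realizable matroids.

\begin{conjecture}
The log canonical ring of every hyperplane arrangement is Koszul.
\end{conjecture}

\end{document}
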